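\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Levi factors and reductive complements]{Levi factors, reductive
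complements and lifts of finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Babinski and Stewart by constructing algebraic groups
whose unipotent radical has a reductive complement on points, but which have no
Levi factor. We determine (i) the reductive quotients for which this can happen;
and (ii) the least dimension in which it happens.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. For a connected
linear algebraic group $G$ over $k$, write $U$ for its unipotent radical and
$M=G/U$ for its reductive quotient. A \emph{Levi factor} of $G$ is a closed
subgroup which maps isomorphically onto $M$. Mostow \cite{mostow} proved that in
characteristic zero Levi factors always exist. In characteristic $p$ they need not:
the standard example is $\SL_2(W_2(k))$, viewed as a six-dimensional group over $k$
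(see \cite[\S A.6]{cgp}). Here $W_2$ denotes Witt vectors of length two.

The existence of Levi factors in characteristic $p$ has been studied through the
cohomology of $M$ by McNinch \cite{mcninch:levi}, and their conjugacy through
non-abelian cohomology by Stewart \cite{stewart}. For recent work over fields which
are not algebraically closed, see \cite{hhm}.

A reductive subgroup $L$ with $G(k)=L(k)U(k)$ is a Levi factor only if it also
satisfies $\Lie L\cap \Lie U=0$. By results of Vasiu \cite{vasiu} and of Prasad and
Yu \cite{prasad-yu} on normal unipotent subgroup schemes of reductive groups, this
condition is automatic unless $p=2$ and $L$ has a factor $\SO_{2n+1}$. The
exception is real. In characteristic $2$ there is a classical embedding
\begin{equation}\label{classical}
\SO_{2n+1}\hookrightarrow \G_a^{2n}\rtimes \Sp_{2n}
\end{equation}
whose composite with the projection to $\Sp_{2n}$ is bijective on points, but is
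not an isomorphism.

\subsection{Questions}

The semidirect product in \eqref{classical} of course has a Levi factor, although
$\SO_{2n+1}$ is not one. At the end of their paper on Levi decompositions of
nilpotent centralizers, Babinski and Stewart ask whether a Levi factor can always
be found in such a situation \cite[Question 3.1]{babinski-stewart}.

\begin{quest}[Babinski--Stewart]\label{q:bs}
If $G(k)=L(k)U(k)$ for some reductive subgroup $L$, does $G$ have a Levi factor?
\end{quest}

A common way to prove that $G$ has no Levi factor is to exhibit a finite subgroup
of $M(k)$ which does not lift to $G(k)$. One may ask if this method always
succeeds.

\begin{quest}\label{q:finite}
If every finite subgroup of $M(k)$ lifts to $G(k)$, does $G$ have a Levi factor?
\end{quest}

Both questions have a negative answer, and we say exactly for which $M$.

\subsection{Structure of the paper}

In \S\ref{complements} we describe the isogeny $L\to M$, and use a theorem of Seitz
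to show that the hypotheses of the two questions are equivalent (Proposition
\ref{finite}). The counterexamples are constructed in \S\ref{symplectic}. They are
extensions of $\G_a^{2n}\rtimes\Sp_{2n}$ which split over $\SO_{2n+1}$ and not over
$\Sp_{2n}$.

\begin{thmalph}[see Theorem \ref{example}]
For every $n\geq 1$ there is a connected linear algebraic group $G$ over $\F_2$,
with reductive quotient $\Sp_{2n}$ and commutative unipotent radical $U$ of
dimension $\binom{4n+1}{2n-1}$, such that:

-- $G$ has a subgroup $L\cong\SO_{2n+1}$ with $G(K)=U(K)\rtimes L(K)$ for every
perfect field $K$ of characteristic $2$;

-- $G$ has no Levi factor over any field of characteristic $2$.
\end{thmalph}

Combining this with \S\ref{complements} gives the following classification.

\begin{thmalph}[see Corollary \ref{classification}]
Let $M$ be a connected reductive group over $k$. Each of Questions \ref{q:bs} and
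\ref{q:finite} has a positive answer for all $G$ with reductive quotient $M$ if and
only if either $p\neq 2$, or $M$ has no direct factor $\Sp_{2n}$ with $n\geq 1$.
\end{thmalph}

For $n=1$ our group has dimension $8$, and its unipotent radical has dimension $5$.
In \S\ref{small} we prove that both numbers are as small as possible.

\begin{thmalph}[see Theorem \ref{four}]
Questions \ref{q:bs} and \ref{q:finite} have a positive answer when $\dim U\leq 4$.
\end{thmalph}

The delicate case is $\dim U=4$. There we use the fact that the natural
representation of $\SL_2(\F_4)$ does not lift mod $4$.

\section{Reductive complements}\label{complements}

\subsection{Definitions and standard facts}

Algebraic groups are smooth and affine, while kernels and intersections are
scheme-theoretic. Modules are rational, and cohomology is rational cohomology. We
identify a finite-dimensional module with the corresponding vector group. The
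letters $G$, $U$, $M$ keep their meaning from the introduction.

\begin{defn}
A \emph{reductive complement} in $G$ is a closed connected reductive subgroup $L$
with $G(k)=L(k)U(k)$. A subgroup $\Gamma\subset M(k)$ \emph{lifts} if its inclusion
in $M(k)$ factors through a homomorphism $\Gamma\to G(k)$.
\end{defn}

As $M$ is connected, nothing is lost in Question \ref{q:bs} by taking $L$ to be
connected. We shall use the following known results.

\begin{enumerate}
\item[(F1)] If $\lambda$ is a dominant weight of $M$, the induced module
$H^0(\lambda)$ satisfies $H^i(M,H^0(\lambda))=0$ for $i>0$
\cite[II.4.13]{jantzen}. This applies to every one-dimensional module. When
$M=\Sp(V)\times M'$ it also applies to the space
$H^0(\mathbb{P}(V),\mathcal{O}(d))$ of forms of degree $d$ on $V$, and in
particular to $V\cong V^*$.

\item[(F2)] An extension of $M$ by a finite-dimensional $M$-module $Z$ has a class
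in $H^2(M,Z)$. This class is compatible with restriction to subgroups, and it
vanishes if and only if the extension splits (see \cite{mcninch:levi}).

\item[(F3)] There is a filtration of $U$ by smooth connected normal subgroups of
$G$ whose successive quotients are $G$-equivariantly isomorphic to $G$-modules
(McNinch \cite{mcninch:linear}, Stewart \cite{stewart}).
\end{enumerate}

We refine the filtration in (F3) so that the quotients are simple modules, and call
them the \emph{layers} of $U$. The unipotent normal subgroup $U$ acts trivially on
a simple $G$-module. So the layers are simple $M$-modules, and the bottom layer is
central in $U$. The layers are also the composition factors of $\Lie U$.

\begin{lem}\label{acyclic}
If $H^2(M,Z)=0$ for every layer $Z$ of $U$, then $G$ has a Levi factor.
\end{lem}

\begin{proof}
Let $Z$ be the bottom layer. By induction $G/Z$ has a Levi factor. Its preimage in
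$G$ is an extension of $M$ by $Z$, which splits by (F2).
\end{proof}

\subsection{The isogeny attached to a complement}

The next proposition is a form of the results of \cite{vasiu} and \cite{prasad-yu}
mentioned above. We give a proof, since we need parts (2) and (3) in
\S\ref{small}.

\begin{prop}\label{isogeny}
Let $L$ be a reductive complement in $G$. The projection $\varphi\colon L\to M$ is
bijective on $k$-points, and there is a decomposition
\[ M=\Sp(V_1)\times\cdots\times\Sp(V_m)\times M', \]
with $m\geq 0$ and all $V_i\neq 0$, which has the following properties.
\begin{enumerate}
\item $L$ is a Levi factor if and only if $m=0$. If $p\neq 2$, then $m=0$.
\item The inclusion $M'\to M$ lifts to a homomorphism $M'\to L$.
\item Each $V_i$ is a layer of $U$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel $N=L\cap U$ is a unipotent normal subgroup scheme of $L$. It is finite
because $L$ is reductive. Thus $N(k)$ is central, so it consists of semisimple
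elements, and $N(k)=1$. If $T$ is a maximal torus of $L$, then $N\cap T$ is both
unipotent and diagonalizable, hence trivial. So $\varphi$ is an isogeny which
identifies $T$ with a maximal torus of $M$. Let $X$ be the character group of $T$.

By the theory of isogenies \cite[\S 9.6]{springer}, there is a bijection
$\alpha\mapsto\alpha'=q_\alpha\alpha$ from the roots of $L$ to those of $M$. Here
$q_\alpha$ is a power of $p$ which is constant on Weyl orbits, and $\varphi$ is
given on the root group of $\alpha$ by $t\mapsto t^{q_\alpha}$ in suitable
coordinates. Therefore $\ker d\varphi$ is the sum of the root spaces with
$q_\alpha>1$, and $\varphi$ is an isomorphism exactly when there are none.

Suppose $q_\alpha>1$. As $\langle\alpha',\alpha'^\vee\rangle=2$, we have
$p=q_\alpha=2$. Moreover $\alpha'\in 2X$, so $\alpha'$ has even pairing with every
coroot of $M$. This forces $\alpha'$ to be a long root in a component of type
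$C_n$, $n\geq 1$. The long roots $\pm2\ve_1,\dots,\pm2\ve_n$ of this component are
conjugate, so every $\ve_j$ lies in $X$. The coroots $\ve_j^\vee$ of the roots
$2\ve_j$ satisfy $\langle\ve_i,\ve_j^\vee\rangle=\delta_{ij}$, and hence
\[ X=\Bigl(\bigoplus_j\Z\ve_j\Bigr)\oplus
\{x\in X\mid\langle x,\ve_j^\vee\rangle=0\text{ for all }j\}. \]
The roots of the other components lie in the second summand, and their coroots
vanish on the first. So the root datum of $\Sp_{2n}$ is a direct summand of that of
$M$. Splitting off all components on which $q_\alpha$ is not identically $1$, we
obtain the decomposition and (1).

The reduced identity component of $\varphi^{-1}(M')$ is a normal, hence reductive,
subgroup of $L$. It maps onto $M'$, and $q_\alpha=1$ for all its roots. So it maps
isomorphically onto $M'$, which proves (2).

Finally, $\ker d\varphi$ is an $L$-submodule of $\Lie U$ with the same
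$T$-character as $V_1\oplus\cdots\oplus V_m$. The layers remain simple as
$L$-modules, so this character is a sum of characters of layers. Characters of
simple $M$-modules are linearly independent, and (3) follows.
\end{proof}

\subsection{Lifting finite subgroups}

We need the following theorem \cite[Theorem 1]{seitz}; see also \cite{br}.

\begin{thm}[Seitz]\label{seitz}
Let $k_0$ be an infinite perfect field and $K$ an algebraically closed field, both
of characteristic $p$. Let $Y$ be a simply connected simple Chevalley group and
$Y'$ an algebraic group over $K$. Every non-trivial abstract homomorphism
$Y(k_0)\to Y'(K)$ is the composite of a map $Y(k_0)\to Y(K)^d$, whose components
are induced by field embeddings $k_0\to K$, and a homomorphism of algebraic groups
$Y_K^d\to Y'$.
\end{thm}

\begin{prop}\label{finite}
The following are equivalent:
\begin{enumerate}
\item $G$ has a reductive complement;
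\item $G(k)\to M(k)$ splits as a homomorphism of abstract groups;
\item every finite subgroup of $M(k)$ lifts.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{isogeny}, (1) implies (2), and clearly (2) implies (3).

Assume (3). Give $M$ its split $\F_p$-structure, and let
$k_0=\overline{\F}_p\subset k$. The group $M(k_0)$ is the increasing union of the
finite groups $M(\F_{p^{j!}})$. Choose a lift $s_j$ of each of them. Let $K$ be a
non-principal ultrapower of $k$; it is an algebraically closed extension of $k$.
The sequence $(s_j)$ defines a homomorphism $s\colon M(k_0)\to G(K)$ lifting the
inclusion $M(k_0)\subset M(K)$.

Let $Y_0$ be the central torus of $M$, and let $Y_1,\dots,Y_e$ be the simply
connected covers of its simple factors. Let $C_i\subset G_K$ be the identity
component of the Zariski closure of the image of $Y_i(k_0)$ under $s$. The $C_i$
commute with one another, and their product $C$ maps onto $M_K$.

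We claim that each $C_i$ is reductive. The group $Y_0(k_0)$ is commutative and its
elements have finite order prime to $p$, so $C_0$ is a torus. For $i\geq 1$,
Theorem \ref{seitz} shows that $C_i$ is a quotient of a closed connected subgroup
of $(Y_i)_K^d$ which maps onto every factor. The unipotent radical of such a
subgroup has trivial image in every factor, so it is trivial. This proves the
claim, and it follows that $C$ is reductive.

Write $C\cong C'_K$ with $C'$ a reductive group over $k$. The homomorphism
$C'_K\to G_K$ is defined over a finitely generated $k$-algebra $A\subset K$. Its
composite with $G\to M$ is surjective over the generic point of $\Spec A$, hence
over a dense open subset. Specializing at a $k$-point of this subset gives a
homomorphism $C'\to G$ whose image is a reductive complement.
\end{proof}

\section{Groups with symplectic quotient}\label{symplectic}

\subsection{The construction}

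In this subsection we work over $\F_2$. Let $V$ be a vector space with coordinates
$z_1,\dots,z_{2n}$, and let $S^d$ be the space of forms of degree $d$ on $V$. Put
\[ q=z_1z_2+z_3z_4+\cdots+z_{2n-1}z_{2n}. \]
The polar form of $q$ is a symplectic form $\omega$, and we let $M=\Sp(V,\omega)$.

Let $D\subset S^2$ be the span of $z_1^2,\dots,z_{2n}^2$. This is the submodule of
quadratic forms whose polar form is zero. Therefore
\[ c(g)=gq-q \]
defines a morphism $c\colon M\to D$. Squaring is an $M$-equivariant homomorphism of
vector groups $S^1\to D$, which is bijective on points over any perfect field.

We also need a \emph{linear} map onto $D$ from a module without cohomology. It is
supplied by the Cartier operator, in the following elementary form.

\begin{lem}\label{cartier}
The operator $\pi=\partial^{2n}/\partial z_1\cdots\partial z_{2n}$ is a surjective
homomorphism of $M$-modules $S^{2n+2}\to D$.
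\end{lem}

\begin{proof}
The operator kills every monomial which has an even exponent. The remaining
monomials of degree $2n+2$ are the $z_i^2\cdot z_1\cdots z_{2n}$, and their images
are the $z_i^2$. So $\pi(S^{2n+2})=D$.

Over any $\F_2$-algebra, the directional derivatives $\partial_v$ commute and
satisfy $\partial_v^2=0$. Hence $\partial_{v_1}\cdots\partial_{v_{2n}}$ is an
alternating multilinear function of $v_1,\dots,v_{2n}$. It follows that
$g\pi g^{-1}=\det(g)\pi=\pi$ for $g$ in $M$.
\end{proof}

The group $(S^1\oplus S^{2n+2})\rtimes M$ therefore acts on $S^2$ by
\[ (\ell,f,g)\cdot q'=gq'+\ell^2+\pi(f). \]
We define $G$ to be the stabilizer of $q$, and $L$ to be its subgroup given by
$f=0$:
\begin{align}
G&=\{(\ell,f,g)\mid \ell^2+\pi(f)=c(g)\},\label{defG}\\
L&=\{(\ell,0,g)\mid \ell^2=c(g)\}.\notag
\end{align}

\begin{thm}\label{example} $ $
\begin{enumerate}
\item $G$ is smooth and connected. Its reductive quotient is $M=\Sp_{2n}$, and its
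unipotent radical $U$ is a vector group of dimension $\binom{4n+1}{2n-1}$.
\item $L\cong\SO_{2n+1}$, and $G(K)=U(K)\rtimes L(K)$ for every perfect field $K$
of characteristic $2$.
\item $G_K$ has no Levi factor for any field $K$ of characteristic $2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Z=\ker\pi$. A linear section of $\pi$ identifies $S^{2n+2}$ with
$D\oplus Z$ as a vector space, and the equation in \eqref{defG} then expresses the
$D$-component of $f$ in terms of $\ell$ and $g$. Thus $G\cong S^1\times Z\times M$
as a scheme over $M$. The kernel $U$ of $G\to M$ is isomorphic as a group to
$S^1\times Z$. Since $\dim S^1=\dim D$, we have
$\dim U=\dim S^{2n+2}=\binom{4n+1}{2n-1}$.

(2) Add a coordinate $t$, and let $(\ell,g)\in S^1\rtimes M$ act on linear forms by
$z_i\mapsto gz_i$ and $t\mapsto t+\ell$. This identifies $S^1\rtimes M$ with the
subgroup of $\SL_{2n+1}$ preserving the polar form of $q+t^2$. Indeed, an element
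of the latter group preserves the one-dimensional radical of this form, acts
symplectically on the quotient, and so acts trivially on the radical. The element
$(\ell,g)$ sends $q+t^2$ to $q+t^2+c(g)+\ell^2$. Hence $L$ is the stabilizer of
$q+t^2$ in $\SL_{2n+1}$, which is $\SO_{2n+1}$.

If $K$ is perfect and $g\in M(K)$, then $c(g)$ is the square of a unique linear
form over $K$. So $L(K)\to M(K)$ is bijective, which gives the semidirect product.

(3) We may assume that $K$ is algebraically closed. A Levi factor gives a
homomorphism $g\mapsto(a(g),b(g),g)$ from $M_K$ to $G_K$. Here $a$ and $b$ are
$1$-cocycles with values in $S^1_K$ and $S^{2n+2}_K$. By (F1) there are $\ell_0$
and $f_0$ with $a(g)=g\ell_0-\ell_0$ and $b(g)=gf_0-f_0$. Put
\[ q_0=q+\ell_0^2+\pi(f_0). \]
Then for all $g\in M(K)$,
\[ gq_0-q_0=c(g)+a(g)^2+\pi(b(g))=0. \]
The group $M(K)$ is transitive on non-zero vectors, so the invariant quadratic form
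$q_0$ is constant on them, and therefore $q_0=0$. This is impossible, because the
polar form of $q_0$ is $\omega$.
\end{proof}

\begin{rem}
Take $n=1$ and write $x,y$ for the coordinates. Let $gx=\alpha x+\beta y$ and
$gy=\gamma x+\delta y$, let $\ell=ux+vy$, and let
$f=\sum_{i=0}^4a_ix^{4-i}y^i$. Then $G$ is the eight-dimensional subgroup of
$(S^1\oplus S^4)\rtimes\SL_2$ defined by
\[ a_1=u^2+\alpha\gamma,\qquad a_3=v^2+\beta\delta. \]
\end{rem}

\subsection{The classification}

We return to an algebraically closed field $k$ of any characteristic $p>0$.

\begin{cor}\label{classification}
For a connected reductive group $M$ over $k$, the following are equivalent:
\begin{enumerate}
\item $p\neq 2$, or $M$ has no direct factor $\Sp_{2n}$ with $n\geq 1$;
\item every $G$ with reductive quotient $M$ which has a reductive complement has a
Levi factor;
\item every $G$ with reductive quotient $M$ to which all finite subgroups of $M(k)$
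lift has a Levi factor.
\end{enumerate}
\end{cor}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition \ref{finite}, and (1) implies
(2) by Proposition \ref{isogeny}. Suppose that $p=2$ and $M=\Sp_{2n}\times M'$.
With $G$ and $L$ as in Theorem \ref{example}, the group $G_k\times M'$ has the
reductive complement $L_k\times M'$. A splitting of $G_k\times M'\to M$, restricted
to $\Sp_{2n}$ and projected to $G_k$, would split $G_k\to\Sp_{2n}$. So (2) fails.
\end{proof}

\section{Small unipotent radicals}\label{small}

\subsection{Lifts mod \texorpdfstring{$4$}{4}}

The following lemma combines two facts found in the paper of Khare and Larsen. The
first is that a module with a non-liftable direct summand is non-liftable
\cite[proof of Lemma 2.2]{kl}. The second, which they deduce from a result of
Serre, is that a subgroup $\Z/p\Z\times\Z/p\Z$ of $\GL_2(\F_{p^2})$ does not lift
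mod $p^2$ \cite[Proposition 2.11]{kl}. We need modules of infinite rank, so we give
the short proof. Put $R=W_2(\F_4)$.

\begin{lem}\label{mod4}
Let $P$ be a free $R$-module, of any rank, with an $R$-linear action of
$\SL_2(\F_4)$. Then the natural module $\F_4^2$ is not a direct summand of $P/2P$.
\end{lem}

\begin{proof}
Suppose that it is. Lift the decomposition of $P/2P$ to a decomposition
$P=R^2\oplus P'$ of $R$-modules, and write the action in block form. The
off-diagonal blocks are divisible by $2$, so their products vanish. The upper left
block is therefore a homomorphism $\SL_2(\F_4)\to\GL_2(R)$ lifting the natural
representation.

Take $\zeta\in\F_4\setminus\F_2$, and let $A,B\in\GL_2(R)$ be the images of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&\zeta\\0&1\end{smallmatrix}\right)$. They are
involutions which are not scalar mod $2$, so by Cayley--Hamilton both have trace
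$0$. As $A$ has a cyclic vector and commutes with $B$, we have $B=a+bA$ with
$a,b\in R$. Taking traces gives $2a=0$. But reduction mod $2$ gives
$a\equiv 1+\zeta$, so $a$ is a unit, a contradiction.
\end{proof}

\subsection{Central extensions of the natural module}

In this subsection $p=2$, $\dim V=2$, and $M=\SL(V)\times M'$ with $M'$ connected
reductive. Let $V^{(r)}$ be the $r$th Frobenius twist of $V$, with $M'$ acting
trivially, and let $F^r\colon V\to V^{(r)}$ be the Frobenius map. The module
$V^{(r)}$ is simple and self-dual, with weights $\pm2^r$. By Steinberg's tensor
product theorem \cite[II.3.17]{jantzen}, these are all the two-dimensional simple
$\SL(V)$-modules, and $V^{(r)}\otimes V^{(s)}$ is simple for $r\neq s$.

\begin{lem}\label{homext}
For all $r,s,t\geq 0$ we have
\[ \Hom_M(V^{(s)}\otimes V^{(t)},V^{(r)})=0,\qquad
\Ext^1_M(V^{(r)},V^{(s)})=0. \]
\end{lem}

\begin{proof}
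The first space is the space of invariants in
$V^{(r)}\otimes V^{(s)}\otimes V^{(t)}$. If two of the indices differ, it is a space
of homomorphisms between simple modules of dimensions $2$ and $4$. If $r=s=t$, the
weight $0$ does not occur. In both cases it vanishes.

The second assertion is a case of Cline's computation \cite{cline}; here is a
direct argument. By duality we may assume $r\geq s$. Let
$0\to V^{(s)}\to E\to V^{(r)}\to 0$ be an extension. The reductive group $M'$ acts
unipotently on $E$, hence trivially. Choose $e\in E$ of weight $2^r$ with non-zero
image in $V^{(r)}$. As $e$ has maximal weight, the submodule $E'$ it generates is
spanned by the vectors $y^{(j)}e$, of weight $2^r-2j$, where the $y^{(j)}$ are the
divided powers of the lowering operator. It suffices to show that $E'\neq E$, for
then $E'$ is a complement to $V^{(s)}$.

If $r=s$, the weight $2^r$ has multiplicity $1$ in $E'$ and $2$ in $E$. If $r>s$,
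the weight $-2^s$ can occur in $E'$ only for $s\geq 1$ and $j=2^{r-1}+2^{s-1}$. But
then
\[ y^{(j)}e=y^{(2^{s-1})}y^{(2^{r-1})}e=0, \]
because $y^{(2^{r-1})}e$ has weight $0$, which is not a weight of $E$.
\end{proof}

\begin{prop}\label{retraction}
Let $M$ act on an algebraic group $U$, and let
\[ 1\to Z\to U\to V\to 1,\qquad Z=V^{(r)}, \]
be an $M$-equivariant central extension. Then $U$ is commutative, and there is an
$M$-equivariant homomorphism $U\to Z$ which is the identity on $Z$.
\end{prop}

\begin{proof}
The commutator defines an equivariant bi-additive morphism $V\times V\to Z$. It can
be written uniquely as
\[ (v,w)\mapsto\sum_{s,t}b_{st}(F^sv\otimes F^tw) \]
with $b_{st}\colon V^{(s)}\otimes V^{(t)}\to Z$ linear. Comparing bidegrees shows
that each $b_{st}$ is equivariant, hence zero by Lemma \ref{homext}. So $U$ is
commutative.

Multiplication by $2$ on $U$ now induces an equivariant additive morphism $V\to Z$.
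Comparing degrees in the same way, we find that it equals $\lambda F^r$ for some
$\lambda\in k$. Suppose $\lambda\neq 0$. Then this morphism is bijective on points,
so multiplication by $2$ on $U(k)$ has kernel and image both equal to $Z(k)$. Hence
$U(k)$ is a free $\Z/4\Z$-module, with reduction $V(k)=k^2$. The group
$\SL_2(\F_4)\subset M(k)$ acts on the free $R$-module
$P=U(k)\otimes_{\Z/4\Z}R$, and
\[ P/2P=k^2\otimes_{\F_2}\F_4. \]
Since $k\otimes_{\F_2}\F_4\cong k\times k$, this module has the direct summand
$\F_4^2\otimes_{\F_4}k$, and therefore the direct summand $\F_4^2$. This
contradicts Lemma \ref{mod4}.

Thus $U$ is killed by $2$. It follows that $U$ is a vector group, and that $Z$ is a
direct factor of $U$ as an algebraic group \cite[\S B.1]{cgp}. Writing
$\mathcal{A}(-)$ for the space of additive regular functions, we get an exact
sequence of $M$-modules
\[ 0\to\mathcal{A}(V)\to\mathcal{A}(U)\to\mathcal{A}(Z)\to 0,\qquad
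\mathcal{A}(V)\cong\bigoplus_{s\geq 0}V^{(s)}. \]
By Lemma \ref{homext}, the submodule $Z^*\cong V^{(r)}$ of $\mathcal{A}(Z)$ lifts
equivariantly to $\mathcal{A}(U)$. Such a lift defines the required homomorphism
$U\to Z$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{four}
If $G$ has a reductive complement and $\dim U\leq 4$, then $G$ has a Levi factor.
\end{thm}

\begin{proof}
Let $L$ be a reductive complement, and use the notation of Proposition
\ref{isogeny}. We may assume that $m\geq 1$, so that $p=2$. By Lemma \ref{acyclic}
we may also assume that some layer $Z$ has $H^2(M,Z)\neq 0$. By (F1), $\dim Z\geq 2$
and $Z$ is not the natural module of a symplectic direct factor of $M$. Each $V_i$
is a layer of dimension at least $2$. So $m=1$, and $U$ has exactly two layers,
$V=V_1$ and $Z$, both of dimension $2$. In particular $M=\SL(V)\times M'$.

We first treat the case where $V$ is the bottom layer. The image of $L$ is a
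reductive complement in $G/V$, whose only layer is $Z$. By Proposition
\ref{isogeny}(1) and (3), this image is a Levi factor of $G/V$. Its preimage in $G$
is an extension of $M$ by $V$, which splits by (F1) and (F2).

Now suppose that $Z$ is the bottom layer. As $H^2(M,V)=0$, we can write
$G/Z=V\rtimes M$. Let $H\subset G$ be the preimage of $M$, and let
$\eta\in H^2(M,Z)$ be the class of this extension. Write $Z=Z_1\otimes Z_2$, where
$Z_1$ and $Z_2$ are simple modules for $\SL(V)$ and $M'$ respectively.

Assume that $Z_1$ is trivial. By the K\"unneth formula and (F1), restriction
$H^2(M,Z)\to H^2(M',Z)$ is an isomorphism. Proposition \ref{isogeny}(2) gives a
lift $M'\to G$. Its composite with $G\to V\rtimes M$ is described by a cocycle
$M'\to V$. This cocycle is a homomorphism, because $M'$ acts trivially on $V$, and
so it is zero, because $M'$ is reductive. Thus the lift takes values in $H$. Hence
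$\eta|_{M'}=0$, so $\eta=0$, and $H$ contains a Levi factor of $G$.

Otherwise $Z_1=V^{(r)}$ for some $r$, and $Z_2$ is a character of $M'$. A
non-trivial character has no cohomology in any degree, so $H^2(M,Z)\neq 0$ forces
$Z_2$ to be trivial. As $Z$ is central in $U$, conjugation by $H$ defines an action
of $M$ on $U$. By Proposition \ref{retraction}, $U$ is commutative and has an
$M$-equivariant retraction onto $Z$. The kernel of this retraction is isomorphic to
$V$, and it is normal in $G=UH$. So $U$ has another filtration with $V$ as its
bottom layer, and we are back in the first case.
\end{proof}

\begin{cor}
The least dimension of a connected linear algebraic group which has a reductive
complement but no Levi factor is $8$.
\end{cor}

\begin{proof}
Such a group has $\dim M\geq 3$ by Proposition \ref{isogeny}, and $\dim U\geq 5$ by
Theorem \ref{four}. Theorem \ref{example} with $n=1$ attains both bounds.
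\end{proof}

\begin{rem}
For $M=\Sp_{2n}$ with $n\geq 2$ we have not determined the least possible dimension
of $U$, and we do not claim that the dimension in Theorem \ref{example} is optimal.
\end{rem}

\end{document}
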